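\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}

\newcommand{\CC}{\mathbb{C}}
\newcommand{\Sg}{\mathfrak{S}}
\newcommand{\g}{\mathfrak{g}}
\newcommand{\h}{\mathfrak{h}}
\newcommand{\NR}{\mathcal{N}}
\newcommand{\R}{\mathsf{R}}
\newcommand{\Ss}{\mathsf{S}}
\DeclareMathOperator{\lie}{Lie}
\DeclareMathOperator{\com}{Com}
\DeclareMathOperator{\pois}{Pois}
\DeclareMathOperator{\ger}{Ger}
\DeclareMathOperator{\ram}{Ram}
\DeclareMathOperator{\sgn}{sgn}
\DeclareMathOperator{\gr}{gr}

\newtheorem{theorem}{Theorem}
\newtheorem{prop}{Proposition}
\newtheorem{lemma}{Lemma}

\title{On the Hopf operads of compatible brackets}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
A Hopf operad $\pois_V$ is attached to any family $V$ of compatible
antisymmetric brackets, with no restriction on their number, arities
or parities. Its dual algebras are shown to have an explicit
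presentation by quadratic and cubic relations, invariant in arity $n$
under the symmetric group $\Sg_{n+1}$. Every Hopf operad of finite
type generated by a unital commutative product and primitive
antisymmetric multiderivations has some $\pois_V$ as its associated
graded operad. A presentation is also given for symmetric brackets,
where relations of unbounded degree are needed. Chapoton's conjecture
on the Ramanujan operad is the case of one even and one odd binary
bracket.
\end{abstract}

\setcounter{section}{-1}

\section{Introduction}

The components of a Hopf operad are coalgebras, and it is natural to
look for a presentation of the dual algebras. For the homology of the
little discs operad \cite{cohen} this presentation is due to Arnold
\cite{arnold}, and for the Poisson operad to Mathieu \cite{mathieu}.
Chapoton \cite{chapoton} considered the Ramanujan operad $\ram$, which
has one even and one odd binary bracket. He wrote down a cooperad $\R$
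of algebras with quadratic, cubic and longer relations, constructed a
morphism of Hopf operads $\ram\to\R^*$, and conjectured that it is
invertible.

Several neighbouring problems have been solved since. Dotsenko and
Khoroshkin \cite{dk} computed the dimensions of $\ram$. The dual
algebras were determined by Bershtein, Dotsenko and Khoroshkin
\cite{bdk} for two compatible Poisson brackets, by Etingof, Henriques,
Kamnitzer and Rains \cite{ehkr} for one ternary bracket, and by
Khoroshkin \cite{kh} for one bracket of any arity satisfying the
generalized Jacobi identity. For more than two binary brackets,
Gonz\'alez D'Le\'on \cite{dleon} found bases and characters of the Lie
part of the operad.

This article treats all families of antisymmetric brackets at once.
For each $k\geq1$, let $V_k$ be a super vector space of brackets with
$k+1$ arguments, said to have weight $k$. Let $\pois_V$ be the operad
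of commutative algebras on which these brackets act as
multiderivations with vanishing Schouten brackets. The main result,
Theorem \ref{main}, is that the dual algebra of $\pois_V(n)$ is
generated by the spaces $V_k^*\otimes\Lambda^{k+1}Z$, where $Z$ is the
reflection representation of $\Sg_{n+1}$, subject to two rules. Two
generators of weights $k$ and $l$ have product zero if they are
supported on the same $k+l+1$ points. Three generators of weight one
have product zero if they are supported on the same four points.

The second rule can be omitted exactly when $V_1$ is even of dimension
at most two. In particular the algebras are quadratic for any number
of brackets of higher arity, contrary to what is suggested in the
introduction of \cite{kh}. Compatibility is not a real restriction:
Theorem \ref{mm} shows that a Hopf operad generated by a unital
product and primitive antisymmetric multiderivations is determined by
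a Lie algebra, and has some $\pois_V$ as its associated graded operad.
Antisymmetry is essential, since for symmetric brackets the degrees of
the relations cannot be bounded.

The plan of the proof, with two spanning sets and a triangular pairing
between trees and graphs, is that of \cite{bdk}; see also
\cite{sinha}. The use of exterior powers of $Z$ comes from
\cite{ehkr}, and the relations used in Lemma \ref{exchange} are
analogues of the wheel polynomials of Martin \cite{martin}.

\smallskip

The first section fixes conventions. In the second, the operads are
defined and a basis is obtained by adjoining the variables one at a
time. In the third, the cooperad $\R_V$ is defined and the two
theorems are proved. They are then specialized to $\ram$, which also
shows that Chapoton's algebras are quotients of algebras of
differential forms, as he expected. Symmetric brackets come last.

\section{Operads, signs and colours}

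The ground field is $\CC$ and all vector spaces are super vector
spaces. Formulas are written for even elements, the Koszul signs for
the parity being understood. As in \cite{chapoton}, operads are
functors on finite sets, and $\star$ denotes the input at which a
composition is made. A \emph{weighted space} is a direct sum
$V=\bigoplus_{k\geq1}V_k$ of finite-dimensional spaces.

The spaces attached to $V$ below are spanned by formal monomials,
modulo relations which are multilinear in the elements of $V$ or of
$V^*$. The part of degree $m_k$ in each $V_k$ therefore has the form
\[
  M\otimes_{\prod_k\Sg_{m_k}}\bigotimes_k V_k^{\otimes m_k},
\]
or the same with $V_k^*$, where $M$ does not depend on $V$. In
characteristic zero, identities and dualities can be checked on $M$.
One may thus assume that $V$ has a basis $C$ of even elements, called
\emph{colours}, and consider only expressions in which each colour
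occurs once. This will be called the \emph{multilinear setting}.

The weight of a colour $c$ is denoted by $k_c$, and
$k(C)=\sum_{c\in C}k_c$. The letter $c$ is also used for the dual
basis. The \emph{slots} of $c$ are the pairs $(c,s)$ with
$0\leq s\leq k_c$.

\section{The operads $\pois_\g$}

In this section a Hopf operad is attached to every positively graded
Lie algebra. Compatible brackets correspond to abelian Lie algebras.

\subsection{The $\lie_\g$ operad}

For a vector space $A$ and $k\geq-1$, let $\NR_k(A)$ be the space of
antisymmetric $(k+1)$-linear operations on $A$, so that
$\NR_{-1}(A)=A$. For $\alpha\in\NR_k(A)$ and $\beta\in\NR_l(A)$, put
\begin{equation}\label{nr}
  i_\alpha\beta=\sum_{P,Q}\sgn(P,Q)\,\beta(\alpha(f_P),f_Q),\qquad
  [\alpha,\beta]=i_\alpha\beta-(-1)^{kl}i_\beta\alpha .
\end{equation}
The sum is over the splittings of the arguments into increasing lists
of lengths $k+1$ and $l$. This is the Nijenhuis--Richardson bracket
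\cite{nr}. It makes $\NR(A)$ a graded Lie algebra, where the sign
$(-1)^{kl}$ of the weights comes in addition to the Koszul sign. For
$f\in A$ one has $[f,\alpha]=\alpha(f,\dots)$. If $A$ is a commutative
algebra, the multiderivations form a Lie subalgebra, on which
(\ref{nr}) is the Schouten bracket.

Let $\g$ be a weighted space with a graded Lie bracket. The operad
$\lie_\g$ is generated by antisymmetric operations $L_v$ of arity
$k+1$, linear in $v\in\g_k$, modulo the relations
\begin{equation}\label{jacobi}
  [L_u,L_v]=L_{[u,v]} .
\end{equation}
A $\lie_\g$-algebra is thus a space $A$ with a morphism $\g\to\NR(A)$.
A weighted space $V$ is always regarded as an abelian Lie algebra.

\subsection{Distributive law}

The operad $\pois_\g$ is obtained by adding a commutative associative
product $E$, and requiring each $L_v$ to be a derivation of $E$ in
every argument. Iterated products are also denoted by $E$.

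For example, let $V=V_1$ be spanned by an even element $L$ and an odd
element $\Omega$. Then $[L,L]=0$ is the Jacobi identity,
$[L,\Omega]=0$ is the mixed relation of \cite{chapoton}, and
$[\Omega,\Omega]$ vanishes identically. Hence $\pois_V=\ram$.

\begin{prop}\label{distr}
The natural map $\com\circ\lie_\g\to\pois_\g$ is bijective.
\end{prop}

\begin{proof}
Let $A$ be a $\lie_\g$-algebra. Every element of $\NR(A)$ extends
uniquely to a multiderivation of the symmetric algebra of $A$. By
uniqueness, this extension respects brackets. The non-unital symmetric
algebra of $A$ is therefore a $\pois_\g$-algebra. If $A$ is free, it
has the universal property of the free $\pois_\g$-algebra.
\end{proof}

\subsection{Hopf structure}

In a Hopf operad with a product $E$ such that $\Delta E=E\otimes E$,
an operation $\alpha$ is called \emph{primitive} if
$\Delta\alpha=\alpha\otimes E+E\otimes\alpha$.

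\begin{prop}\label{hopf}
There is a unique Hopf structure on $\pois_\g$ such that
$\Delta E=E\otimes E$ and all $L_v$ are primitive.
\end{prop}

\begin{proof}
Let $\alpha,\beta$ be antisymmetric multiderivations of weights $k,l$.
Then $\alpha\otimes E$ and $E\otimes\beta$ are multiderivations of
$E\otimes E$. By the Leibniz rule, the value of
$i_{\alpha\otimes E}(E\otimes\beta)$ on arguments $f_i\otimes g_i$ is
\[
  \sum_{j,P,Q}\sgn(j,P,Q)\,
  \Big(\alpha(f_j,f_P)\prod_{i\in Q}f_i\Big)\otimes
  \Big(\beta(g_j,g_Q)\prod_{i\in P}g_i\Big),
\]
where $|P|=k$ and $|Q|=l$. The value of
$i_{E\otimes\beta}(\alpha\otimes E)$ is the same sum with
$\sgn(j,Q,P)=(-1)^{kl}\sgn(j,P,Q)$. Hence
$[\alpha\otimes E,E\otimes\beta]=0$, and so
\begin{equation}\label{prim}
  [\alpha\otimes E+E\otimes\alpha,\ \beta\otimes E+E\otimes\beta]
  =[\alpha,\beta]\otimes E+E\otimes[\alpha,\beta].
\end{equation}
Thus $\Delta$ respects all relations. Coassociativity is clear on
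generators, and the counit is the morphism to $\com$ which kills the
$L_v$.
\end{proof}

\subsection{Nests}

Let $C$ be a set of colours and $J$ a set of integers with
$|J|\leq k(C)+1$. The \emph{nests} on $(C,J)$ are defined recursively.
If $J$ is empty, there is one nest when $|C|=1$ and none otherwise. If
$J$ has smallest element $j$, a nest is a set $\{N_1,\dots,N_r\}$,
with $r\geq0$, of nests on pairs $(C_s,J_s)$ such that
\[
  C=\bigsqcup_s C_s,\qquad J\setminus\{j\}=\bigsqcup_s J_s,\qquad
  |J_s|\leq k(C_s).
\]
The \emph{valence} of $j$ is $r$, and the other elements of $J$ keep
the valence they have in $N_s$. Sequences of valences are compared
lexicographically, starting from the smallest index.

Fix any total order on nests. To a nest $N$ one associates an
operation $\beta_N$ of weight $k(C)-|J|$, depending on variables
$(f_j)_{j\in J}$. It is $L_c$ if $J$ is empty and $C=\{c\}$, and
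otherwise
\begin{equation}\label{beta}
  \beta_N=[\beta_{N_1},[\beta_{N_2},\dots[\beta_{N_r},f_j]\dots]],
  \qquad N_1<\dots<N_r .
\end{equation}
When $|J|=k(C)+1$ the weight is $-1$, so that $\beta_N\in\lie_V(J)$.
For one, two and three colours of weight one, there are $1$, $5$ and
$61$ such nests.

\begin{prop}\label{pbw}
Let $I=\{1,\dots,n\}$. The dimension of $\lie_\g(I)$ depends only on
the weighted space underlying $\g$. In the multilinear setting, with
$n=k(C)+1$, the elements $\beta_N$ for the nests on $(C,I)$ form a
basis of the multilinear part of $\lie_V(I)$.
\end{prop}

\begin{proof}
Define graded Lie algebras by $\h^{n+1}=\g$ and
\[
  \h^j=\h^{j+1}\ltimes M_j,\qquad
  M_j=U(\h^{j+1})\otimes_{U(\h^{j+1}_{-1})}\CC f_j .
\]
Here $f_j$ is even of weight $-1$, it is killed by $\h^{j+1}_{-1}$,
and $M_j$ is an abelian ideal. If $\h^{j+1}$ has weights at least
$-1$, it is the direct sum of its subalgebras $\h^{j+1}_{\geq0}$ and
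$\h^{j+1}_{-1}$. The Poincar\'e--Birkhoff--Witt theorem, which holds
for this sign rule \cite{scheunert}, gives
\begin{equation}\label{induced}
  M_j\simeq U(\h^{j+1}_{\geq0})\otimes\CC f_j .
\end{equation}
So $\h^j$ again has weights at least $-1$. It is also graded by the
degrees in the variables. By (\ref{induced}), its homogeneous
components have finite dimensions which do not depend on the bracket
of $\g$. If $\g=V$, the same formula shows by induction that the
expressions (\ref{beta}) are a basis of the component multilinear in
$C$ and in $(f_j)_{j\in J}$.

Let $\h$ be the quotient of $\h^1$ by the components in which some
variable is repeated. Let $A$ be the similar quotient of the free
$\lie_\g$-algebra on $f_1,\dots,f_n$. It remains to identify $\h_{-1}$
with $A$.

In $\NR(A)$, the element $f_j$ is killed by all elements of weight
$-1$, and two operations which both involve $f_j$ have bracket zero.
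The morphism $\g\to\NR(A)$ therefore extends step by step to a
morphism $\psi:\h\to\NR(A)$ fixing the $f_j$.

Conversely, $x\in\h_k$ defines the derived bracket (compare
\cite{voronov})
\[
  \hat x(a_0,\dots,a_k)=[a_k,\dots[a_0,x]\dots]
\]
on $\h_{-1}$. It is antisymmetric, and $[a,\hat x]=\widehat{[a,x]}$
for $a\in\h_{-1}$. By the Jacobi identity and induction on the weight,
$x\mapsto\hat x$ is a morphism $\h\to\NR(\h_{-1})$. So $\h_{-1}$ is a
$\lie_\g$-algebra, and there is a morphism $\phi:A\to\h_{-1}$ fixing
the $f_j$. As $\psi$ preserves derived brackets, $\psi\phi$ is the
identity.

Let $\mathfrak{k}$ be the Lie subalgebra generated by the elements
$[a_1,\dots[a_s,v]\dots]$ of non-negative weight, with $s\geq0$,
$v\in\g$ and $a_i\in\phi(A)$. By induction on the length of brackets,
$[\phi(A),\mathfrak{k}]\subset\phi(A)+\mathfrak{k}$. Hence
$\phi(A)+\mathfrak{k}$ is a subalgebra. It contains $\g$ and the
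$f_j$, so it is $\h$, and $\phi$ is onto.
\end{proof}

\section{The cooperad $\R_V$}

\subsection{Quotient algebras}

For a finite set $S$, let $Z(S)$ be the even space of formal linear
combinations of elements of $S$ with sum of coefficients zero. Put
\[
  G(S)=\bigoplus_{k\geq1}G_k(S),\qquad
  G_k(S)=V_k^*\otimes\Lambda^{k+1}Z(S).
\]
This is a functor for arbitrary maps of sets. The elements of $G_k(S)$
have weight $k$.

Let $I_+=I\sqcup\{\infty\}$. The algebra $\R_V(I)$ is the unital
commutative algebra generated by $G(I_+)$, modulo the following
relations for subsets $S$ of $I_+$:
\begin{align}
  G_k(S)\,G_l(S)&=0\quad\text{if }|S|\leq k+l+1,\label{quad}\\
  G_1(S)\,G_1(S)\,G_1(S)&=0\quad\text{if }|S|=4.\label{cub}
\end{align}
All permutations of $I_+$ act on it by automorphisms.

The vectors $e_i=[i]-[\infty]$ for $i\in I$ are a basis of $Z(I_+)$.
For $x\in V_k^*$, put
\[
  x_{i_0\dots i_k}=x\otimes e_{i_0}\wedge\dots\wedge e_{i_k}.
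\]
A \emph{monomial} is a product of such elements. Its \emph{graph} has
as vertices the factors and the elements of $I$, each factor being
joined to its indices. The length of a cycle is the number of its
factors. By (\ref{quad}) with $\infty\in S$, a monomial with a cycle
of length two vanishes.

For distinct $p,q,u\in I$ and a list $P$ of $k-1$ other indices, put
\begin{align*}
  \tau x_{pquP}&=x\otimes(e_q-e_p)\wedge(e_u-e_p)\wedge
  \bigwedge_{i\in P}(e_i-e_p)\\
  &=x_{pqP}+x_{quP}+x_{upP}+(\text{terms containing }p,q\text{ and }u).
\end{align*}
Up to sign, this depends only on $x$ and the set of indices. For
$S\subset I$, these elements with indices in $S$ span $G_k(S)$. Below,
$1,2,3,4$ stand for any distinct indices. For disjoint lists $P$ and
$Q$, the relation $\tau x_{123P}\,\tau y_{123Q}=0$ reads, once the
cycles of length two are removed,
\begin{equation}\label{hex}
  \sum_{\sigma\in\Sg_3}
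  x_{\sigma(1)\sigma(2)P}\;y_{\sigma(2)\sigma(3)Q}=0 .
\end{equation}

\begin{lemma}\label{cycle}
Every monomial whose graph has a cycle vanishes in $\R_V(I)$.
\end{lemma}

\begin{proof}
The proof is by induction on the length $r\geq3$ of the cycle. It is
enough to treat the product of its factors,
\[
  m=x^1_{i_1i_2}\,x^2_{i_2i_3}\cdots x^r_{i_ri_1},
\]
where each symbol $x^s$ carries the remaining indices of the factor
with it. Any further coincidence of indices gives a shorter cycle, so
one can assume that there is none.

\emph{Step 1: $m$ is antisymmetric in $x^1,\dots,x^r$.} Write
$m=x_{12}y_{23}W$, where $W$ is a path from $3$ to $1$, and multiply
(\ref{hex}) by $W$. The terms where $x$ or $y$ contains both $1$ and
$3$ have a shorter cycle. What remains is
$x_{12}y_{23}W+y_{12}x_{23}W=0$.

\emph{Step 2: $m$ is antisymmetric in $i_1,\dots,i_r$.} Suppose first
that some factor $x_{12}$ has a further index $p$. Apply (\ref{hex})
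to $x,y$ and the indices $p,2,3$, with $1$ in the list $P$, and
multiply by $W$. The terms where $x$ contains $3$ have a shorter
cycle. The two other terms say that $m$ changes sign when $p$ and $2$
are exchanged. In the same way, it changes sign when $p$ and $1$ are
exchanged. This holds for every labelling, so $m$ changes sign when
$1$ and $2$ are exchanged. By Step 1, the factor $x$ can be brought
between any two consecutive indices, and the claim follows.

Suppose now that all factors have weight one. If $r=3$, then $m=0$ by
(\ref{cub}). Otherwise write $m=x_{12}y_{23}z_{34}W$, where $W$ is a
path from $4$ to $1$. By (\ref{cub}),
\[
  (x_{12}+x_{24}+x_{41})(y_{23}+y_{34}+y_{42})
  (z_{13}+z_{34}+z_{41})\,W=0 .
\]
All terms have a shorter cycle except $m$ and $x_{24}y_{23}z_{13}W$.
The latter is $-z_{13}y_{32}x_{24}W$, which equals
$x_{13}y_{32}z_{24}W$ by Step 1. So $m$ changes sign when $2$ and $3$
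are exchanged.

\emph{Step 3.} Reading the cycle backwards and using both steps, one
gets
\[
  m=(-1)^r\,x^r_{i_1i_r}\,x^{r-1}_{i_ri_{r-1}}\cdots x^1_{i_2i_1}
  =(-1)^{r+\binom r2+\binom{r-1}2}\,m=-m . \qedhere
\]
\end{proof}

\begin{lemma}\label{support}
Let $S\subset I_+$. A non-empty product of elements of $G(S)$ of total
weight at least $|S|-1$ vanishes. In particular, $\R_V(I)$ is
finite-dimensional.
\end{lemma}

\begin{proof}
After a permutation of $I_+$, one has $\infty\in S$. The product is
then a combination of monomials on $|S|-1$ indices. A forest on these
indices has weight at most $|S|-2$, so Lemma \ref{cycle} applies.
\end{proof}

\begin{prop}\label{explicit}
The ideal of relations of $\R_V(I)$ is generated by the monomials with
a cycle, the relations (\ref{hex}) and, for $x^1,x^2,x^3\in V_1^*$,
the relations
\begin{equation}\label{twelve}
  \sum_{\sigma\in\Sg_4}\sum_{\pi\in\Sg_3}\sgn(\pi)\,
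  x^{\pi(1)}_{\sigma(1)\sigma(2)}\,x^{\pi(2)}_{\sigma(2)\sigma(3)}\,
  x^{\pi(3)}_{\sigma(3)\sigma(4)}=0 .
\end{equation}
For $|I|\geq3$, the relations (\ref{cub}) follow from (\ref{quad}) if
and only if $\Lambda^3V_1=0$, that is, $V_1$ is even of dimension at
most two.
\end{prop}

\begin{proof}
The defining relations with $\infty\in S$ involve only monomials with
a cycle. For $S\subset I$, the relations (\ref{quad}) are spanned by
products $\tau x\,\tau y$ with at least three common indices. Three
common indices give (\ref{hex}). With four or more, every term has a
cycle.

Let $|S|=4$. If $\infty\in S$, a monomial in (\ref{cub}) either has a
cycle of length two or is a triangle $x_{12}y_{23}z_{31}$. By Step 1
above, the triangle is antisymmetric in $x,y,z$ modulo (\ref{quad}).
So modulo (\ref{quad}), the relations (\ref{cub}) reduce to their
summand
\[
  \Lambda^3V_1^*\otimes\Lambda^3\big(\Lambda^2Z(S)\big).
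\]
By symmetry, this is true for every $S$. For $S=\{1,2,3,4\}$ and
$e_{ij}=e_i\wedge e_j$, the second factor is the line spanned by
\[
  (e_{12}+e_{24}+e_{41})\wedge(e_{23}+e_{34}+e_{42})
  \wedge(e_{13}+e_{34}+e_{41}).
\]
This line is the square of $\det Z(S)$, so $\Sg_4$ acts trivially on
it. Stars such as $e_{14}\wedge e_{24}\wedge e_{34}$ therefore do not
occur, and all paths have the coefficient of
$e_{12}\wedge e_{23}\wedge e_{34}$, which is $1$. Modulo triangles,
this gives (\ref{twelve}).

It remains to see that (\ref{cub}) is needed when $\Lambda^3V_1\neq0$.
Map the free algebra to the commutative algebra
$\bigoplus_d\Lambda^dV_1^*\otimes\Lambda^d(\Lambda^2Z(I_+))$ by
killing the generators of weight at least two. The relations
(\ref{quad}) go to zero, because $\Lambda^2Z(S)$ is a line for
$|S|=3$. A triangle with $x\wedge y\wedge z\neq0$ does not.
\end{proof}

Consider now the multilinear setting. Let $\Gamma$ be a tree on
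$C\sqcup J$ whose edges join some of the slots, once each, to elements
of $J$. It has $k(C)+1-|J|$ free slots. Removing $\min J$ leaves trees
which all have a free slot, so by recursion $\Gamma$ determines a nest
with the same valences as $\Gamma$. Let $\Gamma_{>t}$ be the subgraph
on the colours and the indices larger than $t$. The nest records
exactly the vertex sets of the components of $\Gamma_{>t}$, for all
$t$.

\begin{lemma}\label{exchange}
Let $I=\{1,\dots,n\}$. Two monomials whose graphs are trees with the
same nest are equal up to sign in $\R_V(I)$, modulo trees with larger
sequences of valences.
\end{lemma}

\begin{proof}
Let $i<j$, and suppose that the path from $i$ to $j$ in a tree passes
through at least two colours and only through indices larger than $j$.
An \emph{exchange} consists in swapping $i$ and $j$ in the first and
last factors of this path. It gives a tree with the same nest, since
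the interior of the path is connected in $\Gamma_{>j}$.

Let us prove the statement for an exchange. Let $m$ be the product of
the factors on the path, $m'$ the result of the exchange, and $S$ the
set of all indices of $m$. The weight of $m$ is $|S|-1$. Replace $i$
by $j$ in $m$, which closes the path to a cycle, and then replace each
$e_p$ by $e_p-e_i$. The result vanishes by Lemma \ref{support}.

The terms of its expansion are obtained, up to sign, by moving some
slots of the closed monomial to $i$. By Lemma \ref{cycle}, only the
terms which are trees on $S$ survive. In these terms at least one slot
is moved, and no index of valence one loses its slot. The moved slots
thus come from $j$ or from inner indices of the path. If two or more
are moved, the first valence which differs from that in $m$ is that of
$i$, and it is larger. If a single slot is moved from an inner index,
the same is true for $j$. The two remaining terms are $m$ and $m'$.
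Multiplying by the other factors of the tree proves the claim.

Let now $\Gamma$ and $\Gamma'$ have the same nest, and suppose that
$\Gamma_{>j}=\Gamma'_{>j}$. The index $j$ is joined to the same
components of this forest in both trees. In one such component, let it
be joined to the colour $c$ in $\Gamma$ and to $c'\neq c$ in
$\Gamma'$. Then $c'$ has a free slot in $\Gamma_{>j}$, so it has a
neighbour $i\leq j$ in $\Gamma$. One has $i\neq j$, because $\Gamma$
is a tree. The exchange of $i$ and $j$ in $\Gamma$ joins $j$ to $c'$,
and it changes neither $\Gamma_{>j}$ nor the other neighbours of $j$.
By descending induction on $j$, exchanges transform $\Gamma$ into
$\Gamma'$, up to the order of the indices in each factor.
\end{proof}

\subsection{Cocomposition maps}

Let $p:(I\sqcup J)_+\to(I\sqcup\{\star\})_+$ collapse $J$ to $\star$,
and let $q:(I\sqcup J)_+\to J_+$ collapse $I$ to $\infty$. For a
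generator $g$, put
\begin{equation}\label{coco}
  \Theta_{I,J}(g)=p_*g\otimes1+1\otimes q_*g .
\end{equation}

\begin{prop}
This defines morphisms of algebras
$\R_V(I\sqcup J)\to\R_V(I\sqcup\{\star\})\otimes\R_V(J)$, which make
$\R_V$ a cooperad.
\end{prop}

\begin{proof}
A defining relation is a product of elements of $G(S)$ of weight at
least $|S|-1$. Its image is a sum of tensor products of a product from
$G(p(S))$ and a product from $G(q(S))$, of weights $w_1$ and $w_2$. By
Lemma \ref{support}, such a term vanishes if $w_1$ or $w_2$ is zero.
Otherwise, a non-zero term would have
\[
  w_1+w_2\leq(|p(S)|-2)+(|q(S)|-2)\leq|S|-2,
\]
which is impossible.

Consider a rooted tree with leaves $I$. For an inner vertex $v$, let
$p_v$ send each leaf above $v$ to the input of $v$ below it, and the
rest of $I_+$ to $\infty$. Iterating (\ref{coco}) along the tree in
any order sends $g$ to the sum of the $(p_v)_*g$, each in the tensor
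factor of $v$. This proves the axioms of a cooperad.
\end{proof}

\subsection{Isomorphism of operads}

The algebras $\R_V(I)$ are graded by the number of factors. Let
$\rho(E)$ be the augmentation. For $v\in V_k$, let $\rho(L_v)$ be the
linear form on $\R_V(\{0,\dots,k\})$ which sends $x_{0\dots k}$ to
$x(v)$ and vanishes in all other weights and degrees. A composite $T$
of products and brackets then defines a linear form
$\langle T,\cdot\rangle$.

In the multilinear setting, this pairing is computed by differential
operators. Take one variable $t_a$ for each slot $a$. On polynomials
in these variables, let $E$ be the product and let
\[
  L_c(f_0,\dots,f_{k_c})=\det\big(\partial_{(c,s)}f_u\big)_{s,u}.
\]
Constant polyvector fields have Schouten bracket zero, so this is a
$\pois_V$-algebra. A map $\gamma$ from the slots to $I$ defines a
monomial and an operator,
\[
  m_\gamma=\prod_{c\in C}c_{\gamma(c,0)\dots\gamma(c,k_c)},\qquad
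  D_\gamma=\prod_{i\in I}
  \Big(\Big(\prod_{\gamma(a)=i}\partial_a\Big)f_i\Big).
\]
The operators $D_\gamma$ are linearly independent.

\begin{lemma}\label{pairing}
Let $T$ be a composite in which each colour occurs once. Then $T$ acts
on polynomials as $\sum_\gamma\langle T,m_\gamma\rangle D_\gamma$. If
$B_{c,u}$ is the set of leaves above the input $u$ of the vertex $c$,
then
\begin{equation}\label{det}
  \langle T,m_\gamma\rangle
  =\prod_{c\in C}\det\big(\mathbf{1}_{\gamma(c,s)\in B_{c,u}}\big)_{s,u}.
\end{equation}
\end{lemma}

\begin{proof}
In the iterated cocomposition of $m_\gamma$, the only term which
contributes sends the factor $c$ to the vertex $c$, through $p_c$.
This gives (\ref{det}). By the Leibniz rule, a derivative applied to
the input $u$ of $c$ is the sum of the derivatives applied to the
leaves in $B_{c,u}$. So (\ref{det}) is also the coefficient of
$D_\gamma$.
\end{proof}

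Suppose that $T$ is a product of composites of brackets and that
(\ref{det}) is not zero. Each factor $c$ then has one index in each
$B_{c,u}$. By induction from the leaves, the factors whose colours lie
above an input form a tree on the leaves above this input. In
particular,
\begin{equation}\label{forest}
  m_\gamma\text{ is a forest whose components correspond to the
  factors of }T.
\end{equation}

\begin{lemma}\label{triangular}
Let $N$ be a nest on $(C,I)$, with $|I|=k(C)+1$. There are trees with
nest $N$, and they pair to $\pm1$ with $\beta_N$. Every other monomial
which pairs non-trivially with $\beta_N$ has a strictly smaller
sequence of valences.
\end{lemma}

\begin{proof}
Write polyvector fields as polynomials in the $t_a$ and in
anticommuting variables $\theta_a$. Then
$L_c=\pm\theta_{(c,0)}\cdots\theta_{(c,k_c)}$ and
\[
  [\alpha,\beta]
  =\pm\sum_a\frac{\partial\alpha}{\partial\theta_a}\,\partial_a\beta
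  \pm\sum_a\frac{\partial\beta}{\partial\theta_a}\,\partial_a\alpha .
\]
For a nest $N$ on any pair $(C,J)$, the field $\beta_N$ is thus a
combination of terms indexed by partial maps from the slots to $J$. A
slot sent to $j$ differentiates $f_j$, and a free slot $a$ contributes
$\theta_a$. Call leading part the sum of the terms with the largest
sequence of valences. Let us show by induction that it is the sum,
with coefficients $\pm1$, over all trees with nest $N$.

This is clear if $J$ is empty. In (\ref{beta}), each of the $r$
brackets adds one derivative. So the valence of $j=\min J$ is at most
$r$, and the terms where it is $r$ add up to
\[
  \pm\sum_{a_1,\dots,a_r}
  \frac{\partial\beta_{N_1}}{\partial\theta_{a_1}}\cdots
  \frac{\partial\beta_{N_r}}{\partial\theta_{a_r}}\;
  \partial_{a_1}\cdots\partial_{a_r}f_j .
\]
The $\beta_{N_s}$ involve disjoint sets of slots and of indices, and
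their terms have a free slot because $|J_s|\leq k(C_s)$. The leading
part is therefore obtained by replacing each $\beta_{N_s}$ by its
leading part. Its terms correspond to the choices, for each $s$, of a
tree with nest $N_s$ and of a free slot of this tree to be joined to
$j$. These are exactly the trees with nest $N$.
\end{proof}

\begin{theorem}\label{main}
For every weighted space $V$, the map $\rho$ defines an isomorphism of
Hopf operads from $\pois_V$ to $\R_V^*$.
\end{theorem}

\begin{proof}
It is enough to work in the multilinear setting. The relations of
$\pois_V$ hold on polynomials, so they hold in $\R_V^*$ by Lemma
\ref{pairing}. Thus $\rho$ is a morphism of operads. It respects
coproducts, because $\rho(E)$ is multiplicative and $\rho(L_v)$
vanishes on $1$ and on products of generators.

Consider the partitions of $C\sqcup I$ into blocks $(C_b,I_b)$ with
$|I_b|=k(C_b)+1$, together with a nest $N_b$ on each block. By
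Propositions \ref{distr} and \ref{pbw}, the products
$\prod_b\beta_{N_b}$ form a basis of the multilinear part of
$\pois_V(I)$. For each nest $N$, choose a tree monomial $m_N$ with
nest $N$. By Lemmas \ref{cycle} and \ref{exchange}, and descending
induction on valences, the products $\prod_b m_{N_b}$ span the
multilinear part of $\R_V(I)$.

By (\ref{forest}), the pairing between these two families vanishes
unless the partitions agree. In that case it is the product of the
pairings on the blocks. By Lemma \ref{triangular}, the matrix
$\langle\beta_N,m_{N'}\rangle$ of a block is triangular with diagonal
entries $\pm1$. So the second family is a basis too, and the pairing
is perfect.
\end{proof}

\subsection{Primitively generated Hopf operads}

Let $F_d$ be the subspace of $\pois_\g(I)$ spanned by the composites
with at most $d$ brackets. This filtration is compatible with the
composition and the coproduct.

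\begin{theorem}\label{mm}
\begin{enumerate}
\item If $V$ is the weighted space underlying $\g$, the Hopf operad
  $\gr\pois_\g$ is isomorphic to $\R_V^*$.
\item Let $H$ be a Hopf operad with finite-dimensional components.
  Suppose that it is generated by a commutative associative product
  $E$ with $\Delta E=E\otimes E$, a unit for $E$ in arity zero, and
  primitive antisymmetric multiderivations of arities at least two.
  Then all such multiderivations in $H$ form a graded Lie algebra
  $\g$, and $H$ is isomorphic to $\pois_\g$ in positive arities.
\end{enumerate}
\end{theorem}

\begin{proof}
The leading part of (\ref{jacobi}) is $[L_u,L_v]=0$, so there is a
surjective morphism of Hopf operads $\pois_V\to\gr\pois_\g$. The
dimensions agree by Propositions \ref{distr} and \ref{pbw}. The first
statement now follows from Theorem \ref{main}.

In the second statement, $\g$ is a Lie algebra by (\ref{prim}). There
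is thus a morphism of Hopf operads $\phi:\pois_\g\to H$. It is onto in
positive arities, because multiderivations vanish on the unit.

An element of $F_1$ has the form
\[
  \lambda E+\sum_{S\subset I}L_{v_S}(f_S)\prod_{i\notin S}f_i .
\]
Suppose that $\phi$ kills it. The counit gives $\lambda=0$. If $S$
were minimal with $v_S\neq0$, substituting the unit for the variables
outside $S$ would give $v_S=0$. So $\phi$ is injective on $F_1$.

Let $\xi\in F_d\setminus F_{d-1}$ with $d\geq2$. Take its iterated
coproduct with $d$ factors, and project each factor along $E$ onto the
kernel of the counit. The result $\xi'$ lies in $F_1^{\otimes d}$. It
is not zero, since by the first statement the class of $\xi$ pairs
non-trivially with a product of $d$ generators of $\R_V(I)$. Hence
$\phi^{\otimes d}(\xi')\neq0$. As $\phi$ commutes with this
construction, $\phi(\xi)\neq0$.
\end{proof}

\subsection{The Ramanujan operad and differential forms}

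Let $V=V_1$ be spanned by $L$ and $\Omega$, with dual basis $a$ (even)
and $b$ (odd). Write
\[
  [xyz]=\sum_{\sigma\in\Sg_4}x_{\sigma(1)\sigma(2)}\,
  y_{\sigma(2)\sigma(3)}\,z_{\sigma(3)\sigma(4)} .
\]
Chapoton's algebra $\R(I)$ is defined by the relations (\ref{hex}) for
$(a,a)$ and $(a,b)$, the twelve-term relations $[bab]=[bbb]=0$, and
the vanishing of certain cycles. All monomials with a cycle vanish in
it \cite[Lemma 1]{chapoton}.

Let us compare with Proposition \ref{explicit}. The relation
(\ref{hex}) for $(b,b)$ is trivial. The relations (\ref{twelve}) are
$[bbb]=0$ and $[abb]-[bab]+[bba]=0$. Reversing paths gives
$[bba]=[abb]$. Multiplying (\ref{hex}) for $(a,b)$ by $b_{14}$ and
symmetrizing over $\Sg_4$ gives $[abb]+[bab]=0$. The second relation
is therefore equivalent to $[bab]=0$, and $\R(I)=\R_V(I)$. The
cocompositions agree as well, so this case of Theorem \ref{main} is
the conjecture of \cite{chapoton}.

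Let $\mathsf{F}(I)$ be the algebra of differential forms generated by
$a_{ij}=1/(z_i-z_j)$ and $b_{ij}=da_{ij}$.

\begin{prop}
There is a surjective morphism $\mathsf{F}(I)\to\R(I)$ which preserves
the generators.
\end{prop}

\begin{proof}
Let $P$ be a polynomial in the generators which vanishes as a form. By
rescaling the $z_i$, one can assume that it is homogeneous of weight
$w$. For a partition $\pi$ of $I$, let $P_\pi$ be the sum of its terms
whose graph has the blocks of $\pi$ as components. Translating the
blocks away from each other to infinity kills the generators between
different blocks. So the sum of the $P_{\pi'}$ over the refinements
$\pi'$ of $\pi$ vanishes as a form. By induction, each $P_\pi$ does.

By Theorem \ref{main}, it suffices to show that $P$ pairs to zero with
every forest $T$ of binary trees with $w$ inner vertices, labelled by
$L$ and $\Omega$. Let $\pi$ be the partition defined by $T$. By
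(\ref{forest}), only $P_\pi$ contributes, and its terms are forests.

Take a variable $s_v$ for each inner vertex $v$ of $T$. Let $t_v$ be
the product of the $s_u$ along the path from the root to $v$, ends
included. Substitute for $z_i$ the sum of the $t_v$ such that $i$ lies
above the first input of $v$. If $i$ and $j$ lie above the first and
second inputs of $v=v(ij)$, then
\[
  t_v\,a_{ij}=1+O(s),\qquad t_v\,b_{ij}=-d\log t_v+O(s),
\]
where $O(s)$ denotes a logarithmic form whose coefficients vanish at
$s=0$. For a term $m$ of $P_\pi$, with edges $ij$, one has
\[
  \prod_v t_v\Big/\prod_{ij}t_{v(ij)}=\prod_u s_u^{\,n_u-1-n'_u}.
\]
Here $n_u$ is the number of leaves above $u$, and $n'_u$ is the number
of edges of $m$ between them. These exponents are non-negative because
$m$ is a forest. They all vanish exactly when $ij\mapsto v(ij)$ is a
bijection.

So $(\prod_v t_v)\,m$ has a value at $s=0$, in the exterior algebra on
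the $d\log t_v$. This value is zero unless $ij\mapsto v(ij)$ is
bijective, and it is then obtained by replacing $a_{ij}$ by $1$ and
$b_{ij}$ by $-d\log t_{v(ij)}$. The same rule computes the iterated
cocomposition of $m$ along $T$. The coefficients of this value are
thus the pairings of $m$ with the labellings of $T$, up to signs
independent of $m$. They all vanish for $P_\pi$.
\end{proof}

Thus $\R(I)$ is the algebra of forms modulo those whose leading polar
coefficients, in the sense of this proof, vanish at every nested
collision of points.

\subsection{On symmetric brackets}

Let $\ger_V$ be defined like $\pois_V$, but with symmetric operations
and without the signs $\sgn(P,Q)$ and $(-1)^{kl}$ in (\ref{nr}). For
one odd binary bracket this is the Gerstenhaber operad. Propositions
\ref{distr}, \ref{hopf} and \ref{pbw} hold with the same proofs.

Let $\Ss_V(I)$ be the commutative algebra generated by symbols
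$x_{i_0\dots i_k}$, linear in $x\in V_k^*$ and symmetric in their
distinct indices, modulo three families of relations: all monomials
with a cycle, the relations (\ref{hex}) with $\sgn(\sigma)$ inserted,
and the relations (\ref{twelve}) with $\sgn(\sigma)$ in place of
$\sgn(\pi)$.

\begin{prop}
The dual algebra of $\ger_V(I)$ is $\Ss_V(I)$. For one even binary
bracket and $|I|=n\geq4$, its ideal of relations is not generated in
degrees less than $n$.
\end{prop}

\begin{proof}
Work in the multilinear setting. Send the generators to the basis dual
to the operations $L_c(f_S)\prod_{i\notin S}f_i$. By the coproduct and
the Leibniz rule, their products pair with $\ger_V(I)$ by formula
(\ref{det}), with permanents in place of determinants. In particular
(\ref{forest}) still holds, and monomials with a cycle go to zero.

Order the colours. For a forest $m_\gamma$ whose components define the
partition $\pi$ of $I$, consider
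\[
  \omega_\gamma=\bigwedge_{c\in C}\ \bigwedge_{s=1}^{k_c}
  \big(e_{\gamma(c,s)}-e_{\gamma(c,0)}\big).
\]
This is an integral generator of the top exterior power of
$\bigoplus_{B\in\pi}Z(B)$. Comparing it with a fixed generator defines
a sign $\epsilon(\gamma)$. Sending the antisymmetric monomial
$m_\gamma$ to $\epsilon(\gamma)$ times the symmetric one is well
defined. Up to a common sign, it multiplies the terms of (\ref{hex})
by $\sgn(\sigma)$ and those of (\ref{twelve}) by
$\sgn(\sigma)\sgn(\pi)$, also inside a larger forest. By Proposition
\ref{explicit}, it is a linear isomorphism between the multilinear
parts of $\R_V(I)$ and $\Ss_V(I)$.

Let $T$ be a product of composites of brackets, and suppose that
$\gamma(c,s)\in B_{c,s}$ for all slots. The colours above the input
$(c,s)$ contribute a generator of $\det Z(B_{c,s})$ to
$\omega_\gamma$. So $\omega_\gamma$ does not change when $\gamma(c,s)$
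moves inside $B_{c,s}$, and $\epsilon(\gamma)$ depends only on $T$.
The isomorphism therefore matches the two pairings with $T$, up to a
sign depending only on $T$. By Theorem \ref{main}, the map
$\Ss_V(I)\to\ger_V(I)^*$ is well defined and injective. It is
bijective because both dimensions are counted by nests.

For one even binary bracket, the signed relation (\ref{hex}) is
trivial. On polynomials of degree $n$ in the $x_{ij}$, consider the
sum of the coefficients of the cycles of length $n$. It vanishes on
multiples of shorter cycles. A cubic relation times a monomial $W$
contributes only if $W$ is a path between two of its four indices, say
$1$ and $4$. The paths $1234$ and $1324$ then contribute with opposite
signs. So this linear form vanishes on the ideal generated by the
relations of degree less than $n$, and not on a cycle of length $n$.
\end{proof}

Families which mix symmetric and antisymmetric brackets, or contain
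brackets of other symmetry types, are not covered by these results.

\end{document}
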